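\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\cube}{\underline{2}}
\newcommand{\LR}[1]{\lVert #1\rVert}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum annular spectra as cyclic covers}
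\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhmechet, Krushkal and Willis refined the quantum annular homology of Beliakova, Putyra and Wehrli to a $\Z/r\Z$-equivariant spectrum. We give a short proof of their theorem. The exponents of $\q$ in the quantum differential form an integer cocycle on the classical annular Burnside functor. The equivariant spectrum is the corresponding $r$-fold cyclic cover of the classical annular spectrum, branched at the basepoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh} is the cohomology of a spectrum whose stable homotopy type is a link invariant. Such spectra were built by Lipshitz--Sarkar \cite{LS} and Hu--Kriz--Kriz \cite{HKK}. Lawson, Lipshitz and Sarkar \cite{LLS} later divided the construction into two steps: the cube of resolutions is lifted to the Burnside category, and the lift is realized by maps between wedges of spheres. This paper shows that, once this is done, the quantum annular spectrum is obtained by passing to a covering space.

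\subsection{Annular homology and its deformation}
Let $\A=S^1\times I$. A link $L\subset\A\times I$ has an annular Khovanov homology \cite{APS,Rob}, which is refined by a spectrum $\X_\A(L)$. Beliakova, Putyra and Wehrli \cite{BPW} deformed the annular complex of a diagram $D$ to a complex $CKh_{\A_\q}(D)$ over $\kk=\Z[\q,\q^{-1}]$. For $r\geq2$ put $G=\Z/r\Z$ and $\kk_r=\kk/(\q^r-1)$, and identify $\kk_r$ with $\Z[G]$ by sending $\q$ to the generator $1\in G$. The quantum annular homology of $L$ over $\kk_r$ is the homology of $CKh_{\A_\q}(D)\otimes_\kk\kk_r$.

\subsection{Spectra from covers}
We prove the main theorem of Akhmechet, Krushkal and Willis \cite[Theorem 1.1]{AKW}, including its invariance statement.

\begin{theorem}\label{thm:main}
Let $D$ be a diagram of an oriented link $L\subset\A\times I$, and let $r\geq2$. There is a naive $G$-spectrum $\X^r_{\A_\q}(D)$, a desuspension of a finite $G$-CW complex that is free away from its basepoint, with the following properties.
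\begin{enumerate}
\item Its cellular cochain complex is isomorphic to $CKh_{\A_\q}(D)\otimes_\kk\kk_r$ over $\Z[G]$. In particular, its cohomology is the quantum annular homology of $L$ as a $\Z[G]$-module.
\item Up to equivariant stable homotopy equivalence it depends only on $L$ and $r$.
\end{enumerate}
\end{theorem}

Their second theorem can be read off from the construction.

\begin{theorem}\label{thm:quotient}
The orbit spectrum $\X^r_{\A_\q}(L)/G$ is $\X_\A(L)$.
\end{theorem}

The proof has three steps. First, every cobordism acts by a matrix with entries in $\N[\q^{\pm1}]$, and this matrix becomes the classical one at $\q=1$. So each entry $1$ of a classical saddle map becomes a single power $\q^w$, and each $0$ stays $0$ (Proposition~\ref{prop:positive}). Second, the exponents $w$ form a cocycle. Only one configuration, the ladybug, needs an argument (Proposition~\ref{prop:cocycle}). Third, we take $r$ copies of every sphere in the classical construction and let the cocycle say which copy each box is mapped to (Section~\ref{sec:cover}).

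We quote two things from the literature: the basic properties of the quantum annular TQFT, listed in Section~\ref{sec:tqft}, and the non-equivariant Khovanov Burnside functor with its realization, stated as Theorems~\ref{thm:KhBurnside} and~\ref{thm:boxes}. No result of \cite{AKW} is used.

\subsection{Earlier constructions}
The proof in \cite{AKW} analyzes generators and the six types of saddle, builds a functor to an equivariant Burnside category, checks its hexagon relation case by case, and develops equivariant box maps. The case $r=2$ is treated separately. Here positivity replaces the analysis of generators and saddles. All coherence data are inherited from the classical spectrum, for every $r$ at once.

Several of our ingredients appear in \cite{AKW} in other roles. The agreement of the powers of $\q$ with the left ladybug matching, and the idea of proving it by sliding a dot around the annulus, are in \cite[Section 2.5]{AKW}; there the agreement serves to identify the quotient. We give a shorter proof of it and base the whole construction on it. The classical hexagon relation is invoked for $r=2$ in \cite[Section 4.3]{AKW}, and equivariant boxes are compared with boxes in the quotient in \cite[Section 5.2]{AKW}. Correspondences decorated by group elements go back to Sarkar--Scaduto--Stoffregen \cite{SSS} and Stoffregen--Zhang \cite{SZ}. The reduction of surfaces to Temperley--Lieb diagrams underlies \cite[Theorem 6.3]{BPW}; we only keep track of its coefficients. Reidemeister invariance follows the cancellation method of \cite[Section 6]{LS}, with a four-crossing move in place of the six-crossing move used there.

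Two later papers go further in other directions. Cantero-Mor\'an, Garc\'ia-Rodrigo and Silvero \cite{CGS} extend the construction of \cite{AKW} to the infinite cyclic group. Akhmechet, Gerhardt and Willis \cite{AGW} give a second construction, through a $2$-category of divided cobordisms and Elmendorf--Mandell $K$-theory, and identify it with a quantum topological Hochschild homology. We do not treat these extensions, nor the cobordism maps of \cite{AKW}.

\section{The Quantum Annular TQFT}

\subsection{The Classical Theory}
Draw $\A$ in the plane and fix a radial arc $\mu$ joining its boundary circles, the \emph{seam}. The \emph{membrane} is $\mu\times I\subset\A\times I$. A \emph{configuration} is a closed $1$-manifold in the interior of $\A$, transverse to $\mu$. Its circles are \emph{trivial} or \emph{essential} according to whether they bound discs in $\A$. A \emph{labeling} gives each circle a sign. The \emph{annular degree} of a labeling is the sum of the signs of the essential circles.

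Khovanov's TQFT assigns $\Z[X]/(X^2)$ to a circle, with $+$ standing for $1$ and $-$ for $X$. A dot multiplies by $X$, a merge is the product, and a split is the coproduct $1\mapsto1\otimes X+X\otimes1$, $X\mapsto X\otimes X$. These maps never raise the annular degree. Keeping the part that preserves it gives the classical annular TQFT $\F_\A$.

Link diagrams are transverse to $\mu$, and each crossing lies in a small disc disjoint from $\mu$. A diagram $D$ with $n$ crossings has resolutions $D_u$ for $u\in\{0,1\}^n$, with a saddle cobordism along each edge of the cube. If the labeling $y$ occurs in the image of $x$ under such a saddle in Khovanov's TQFT, we call $x\to y$ a \emph{step}. The coefficient of $y$ is then $1$. The step is \emph{annular} if $x$ and $y$ have the same annular degree.

\subsection{The Deformed Theory}\label{sec:tqft}
The quantum annular TQFT $\F$ assigns $\kk$-modules to configurations and, functorially, $\kk$-linear maps to dotted cobordisms in $\A\times I$. The complex $CKh_{\A_\q}(D)$ is the total complex of the cube $\F(D_u)$, with $\F(D_u)$ in degree $|u|-n_-$. Here $|u|=\sum u_i$, and $n_-$ is the number of negative crossings. Let $E_e$ consist of $e$ concentric round circles, and let $V$ be the free $\kk$-module on $v_+,v_-$. We need only the following properties \cite[Section 6.2 and Theorem 6.3]{BPW}.

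\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Bar-Natan's relations \cite{BN} hold in balls disjoint from the membrane. An undotted sphere is $0$, a once-dotted sphere is $1$, and two dots on a sheet give $0$. A neck is the sum of the two surfaces obtained by compressing it and putting a dot on one of the new discs.
\item\label{Q2} Isotopies preserving the membrane do not change $\F(S)$. Any other isotopy is a composite of these and of local moves across the membrane, each of which multiplies $\F(S)$ by a power of $\q$ determined by the local move. If $S'$ is obtained from $S$ by sliding a dot counterclockwise through the membrane, then $\F(S)=\q^2\F(S')$.
\item\label{Q3} $\F(S)=0$ if a dotted component of $S$ has an essential boundary circle.
\item\label{Q4} $\F(E_e)=V^{\otimes e}$, with the factors ordered from the inside out. For a crossingless tangle $T$, the map $\F(S^1\times T)$ is obtained by assigning $\coev$ to each cup and $\ev$ to each cap, where
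\[
\coev(1)=v_+\otimes v_-+\q^{-1}v_-\otimes v_+,\qquad
\ev(v_+\otimes v_-)=\q,\qquad \ev(v_-\otimes v_+)=1,
\]
and $\ev(v_\pm\otimes v_\pm)=0$.
\end{enumerate}
The classical functor $\F_\A$ has the same four properties with $\q=1$. Changing heights preserves the membrane, so by \ref{Q2} cobordisms supported over disjoint parts of $\A$ commute exactly.

\subsection{Generators and Positivity}

\begin{lemma}\label{lem:TL}
Let $\Sigma\colon E_e\to E_{e'}$ be a dotted cobordism. There are $c_T\in\N[\q^{\pm1}]$ such that
\[
\F(\Sigma)=\sum_Tc_T\,\F(S^1\times T),\qquad \F_\A(\Sigma)=\sum_Tc_T(1)\,\F_\A(S^1\times T).
\]
If $\Sigma$ consists of undotted annuli and once-dotted spheres, then $\F(\Sigma)$ is a power of $\q$ times $\F(S^1\times T)$, where $T$ records which circles the annuli join.
\end{lemma}

\begin{proof}
As long as there is a compressing disc, move it off the membrane and cut the neck. This process ends with a sum of surfaces whose components are $\pi_1$-injective, by the loop theorem. The components are orientable, their boundary circles are essential, and $\pi_1(\A\times I)=\Z$. So they are spheres and annuli. Remove the spheres, innermost first, by shrinking them off the membrane and applying \ref{Q1}. By \ref{Q3}, discard the terms that contain a dotted annulus. An annulus in a solid torus with longitudinal boundary is parallel to the boundary, so the remaining annuli can be straightened, outermost first, to some $S^1\times T$.

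Every coefficient introduced was $0$ or a power of $\q$, and the same moves compute $\F_\A(\Sigma)$ with $\q=1$. In the special case of the statement no neck is cut and no term is discarded.
\end{proof}

Let $\Cs$ be a configuration with $e$ essential circles. Choose an isotopy to $\Cs$ from a union of $E_e$ and trivial circles disjoint from $\mu$, and let $R$ be its trace. For a labeling $x$ of $\Cs$, define:
\begin{itemize}
\item $v_x\in V^{\otimes e}$, the tensor given by the signs of the essential circles;
\item $U_x\colon E_e\to\Cs$, which creates the trivial circles by cups, dotted where the sign is $-$, and then follows $R$;
\item $U^x\colon\Cs\to E_e$, the same surface upside down, but with dots on the caps where the sign is $+$.
\end{itemize}
By \ref{Q2}, $\F(R)$ is invertible, and its inverse is a power of $\q$ times the map of $R$ upside down. Cutting the necks of the trivial circles by \ref{Q1} therefore shows that the vectors $b_x=\F(U_x)v_x$ are a basis of $\F(\Cs)$. The dual basis is $b_x^*=\q^cv_x^*\circ\F(U^x)$, with $c$ independent of $x$. We fix such a basis for each configuration. The matrix entries of a cobordism $S$ are then
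\begin{equation}\label{eq:entry}
b_y^*\bigl(\F(S)b_x\bigr)=\q^c\,v_y^*\bigl(\F(U^ySU_x)v_x\bigr).
\end{equation}

\begin{proposition}\label{prop:positive}
For any dotted cobordism $S$ and any choice of bases at its two ends, the matrix of $\F(S)$ has entries in $\N[\q^{\pm1}]$ and becomes the matrix of $\F_\A(S)$ at $\q=1$. Hence an entry is $0$ where the classical entry is $0$, and is a power of $\q$ where the classical entry is $1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:TL} to $U^ySU_x$ in \eqref{eq:entry}. The entries of $\ev$ and $\coev$ lie in $\N[\q^{\pm1}]$.
\end{proof}

In particular, the nonzero entries of the saddle maps correspond to the annular steps. Write $\q^{w(x\to y)}$ for the entry belonging to $x\to y$. We call the integer $w(x\to y)$ the \emph{weight} of the step. The weight of a path of annular steps is the sum of their weights.

\subsection{The Ladybug Matching}\label{sec:ladybug}
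Consider a square face of the cube, a labeling $x$ at its lowest vertex, and a labeling $z$ at its highest vertex. We recall from \cite[Section 5.4]{LS} how the paths $x\to y\to z$ along one side of the square are \emph{matched} with those along the other. The two sides have the same number of paths, and this number is at most two. If it is one, there is no choice.

There are two paths only in the \emph{ladybug} case. Here the surgery arcs of the two crossings have alternating endpoints on one circle $Z$. Either surgery splits $Z$ in two, and both together give one circle $Z'$. The sign of $Z$ in $x$ is $+$, and the sign of $Z'$ in $z$ is $-$. On each side, the two paths differ in which of the two intermediate circles has sign $-$. The endpoints of the arcs cut $Z$ into four segments. Walking along an arc to $Z$ and turning left selects two opposite segments, the \emph{left pair}. On each side of the square these lie on different circles. Two paths are matched if they put the sign $-$ on the same segment of the left pair.

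If $x$ and $z$ have the same annular degree, then all the paths between them consist of annular steps.

\begin{proposition}\label{prop:cocycle}
Matched paths of annular steps have the same weight.
\end{proposition}

\begin{proof}
The two saddles commute under $\F$, so the sum of $\q^{\text{weight}}$ over the paths from $x$ to $z$ is the same on both sides. This settles the case of one path. In the ladybug case it shows that the two sides have the same unordered pair of weights. It remains to compare the differences of the weights.

Since $x$ and $z$ have the same annular degree, $Z$ and $Z'$ are trivial. One surgery arc $\alpha$ lies in the disc bounded by $Z$, and the other arc $\beta$ lies outside it. Let $N\subset\A$ be the annulus formed by this disc and a band along $\beta$. Surgery on $\alpha$ gives two trivial circles, surgery on $\beta$ gives $\partial N$, and $Z'$ is the boundary of $N$ cut open along $\alpha$. See Figure~\ref{fig:ladybug}.

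\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[fill=gray!15] (285:1) arc (285:615:1) -- (255:1.8) arc (615:285:1.8) -- cycle;
\draw[line width=2pt] (90:1.8) arc (90:255:1.8) -- (255:1.4);
\draw[line width=2pt] (90:1) arc (90:-75:1) -- (285:1.4);
\draw[red,thick] (90:1) -- (90:1.8);
\draw[red,thick] (255:1.4) arc (255:285:1.4);
\draw[dashed] (0.15,0) -- (2.3,0) node[right] {$\mu$};
\node at (0,0) {$\times$};
\node at (81:1.42) {$\alpha$};
\node at (270:1.68) {$\beta$};
\node at (150:1.4) {$Z_2$};
\node at (30:1.4) {$Z_1$};
\end{tikzpicture}
\caption{The ladybug when $N$ is essential. The left pair is drawn thick. Surgery on $\alpha$ produces $Z_1$ and $Z_2$.}\label{fig:ladybug}
\end{figure}

\emph{A side passing through two trivial circles $Z_1,Z_2$.} Let $S$ be the split and $M$ the merge. Choose $p_i\in Z_i$ next to the crossing of $S$, and let $X_i$ denote the map given by a dot at $p_i$. Let $b$ be the basis vector with sign $+$ on $Z_1$ and $Z_2$ and the signs of $x$ elsewhere. By Proposition~\ref{prop:positive},
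\[
\F(S)b_x=\lambda_1X_1b+\lambda_2X_2b\qquad\text{and}\qquad X_1X_2b\neq0,
\]
where $\lambda_1,\lambda_2$ are powers of $\q$. A dot slides over the saddle without meeting the membrane, so $X_1\F(S)=X_2\F(S)$. Since $X_i^2=0$, this gives $\lambda_1=\lambda_2$. The path with sign $-$ on $Z_i$ therefore contributes $\lambda_1X_i\F(M)b$.

Now slide the dot along $Z'$ from $p_2$ to $p_1$. Closing up this route across the crossing gives a loop in $N$; let $m$ be its winding number around $\A$. By \ref{Q2}, $X_2=\q^{2m}X_1$ on the final configuration. So the path with sign $-$ on $Z_2$ is heavier than the other by $2m$.

If $N$ is inessential, both sides of the square are of this kind and $m=0$. All four weights are then equal. Suppose from now on that $N$ is essential, and let $Z_2$ be the circle on the counterclockwise side of $\alpha$. Then $m=1$.

\emph{The side passing through $\partial N$.} The components of $\partial N$ are adjacent essential circles. For the split, the surface in \eqref{eq:entry} is the same for both paths, and it consists of undotted annuli and once-dotted spheres. By Lemma~\ref{lem:TL} it acts as a power of $\q$ times $\id\otimes\coev\otimes\id$. In the same way the merge gives a power of $\q$ times $\id\otimes\ev\otimes\id$. Up to a common factor, the path through $v_+\otimes v_-$ contributes $1\cdot\q$, and the path through $v_-\otimes v_+$ contributes $\q^{-1}\cdot1$. So the path with sign $-$ on the outer circle is heavier by $2$.

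Finally, walking outward along $\alpha$ and turning left leads onto a segment that lies on both $Z_2$ and the outer circle. Thus the heavier paths are matched with each other.
\end{proof}

\begin{remark}
Our orientation conventions are those of \cite{AKW}. Reversing the direction in the dot relation of \ref{Q2} would only replace the left pair by the right pair throughout.
\end{remark}

\section{The Weighted Annular Burnside Functor}

\subsection{Burnside Functors and Weights}
Let $\cube^n$ be the poset $\{0,1\}^n$. A \emph{Burnside functor} $F$ on $\cube^n$ consists of finite sets $F(u)$ of \emph{generators}, finite sets $F(u,v)$ of \emph{arrows} for $u>v$, source and target maps
\[
F(u)\xleftarrow{\ s\ }F(u,v)\xrightarrow{\ t\ }F(v),
\]
and associative composition \emph{bijections} $F(v,v')\times_{F(v)}F(u,v)\to F(u,v')$ compatible with $s$ and $t$. Along any maximal chain from $u$ to $v$, an arrow of $F(u,v)$ factors uniquely into \emph{edge arrows}, that is, arrows over edges of the cube.

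\begin{definition}
A \emph{weight} on $F$ is an integer function $w$ on arrows with $w(a'\circ a)=w(a')+w(a)$. Two weights are \emph{cohomologous} if they differ by $f\circ s-f\circ t$ for an integer function $f$ on generators.
\end{definition}

\subsection{The Functor of a Diagram}
The following is the Khovanov Burnside functor; see \cite[Section 5]{LS} and \cite[Section 6]{LLS2}.

\begin{theorem}\label{thm:KhBurnside}
For every diagram $D$ there is a Burnside functor whose generators over $u$ are the labelings of $D_u$, and whose edge arrows are the steps $x\to y$, with source $y$ and target $x$. Two paths along opposite sides of a square have the same composite exactly when they are matched.
\end{theorem}

Steps never raise the annular degree, so a composite preserves it exactly when all its factors do. Keeping only the arrows that preserve the annular degree therefore gives a Burnside functor $F_D$. This is the classical annular Burnside functor.

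\begin{proposition}\label{prop:weight}
The weights of the annular steps extend to a weight $w_D$ on $F_D$.
\end{proposition}

\begin{proof}
Factor an arrow along a maximal chain and add the weights of the factors. Any two maximal chains are related by moves across squares, and these moves preserve the sum by Proposition~\ref{prop:cocycle}. Additivity follows by concatenating chains.
\end{proof}

\subsection{Changing the Bases and the Diagram}

\begin{proposition}\label{prop:isotopy}
Each of the following replaces $w_D$ by a cohomologous weight, under the evident identification of Burnside functors:
\begin{enumerate}
\item changing the bases;
\item isotoping $D$ in $\A$;
\item adding a small trivial circle to $D$, and keeping only the generators that give it a prescribed sign.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D'$ be the new diagram. In (2) we may assume that the isotopy is supported in a disc that contains at most one crossing and misses the others. Let $R_u\colon D_u\to D'_u$ be the identity in (1), the trace of the isotopy in (2), and a cup in (3), dotted if the prescribed sign is $-$. By Proposition~\ref{prop:positive}, $\F(R_u)b_x=\q^{f(x)}b'_x$ for some integers $f(x)$.

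For corresponding saddles $S,S'$ at the $i$-th crossing, from vertex $v$ to vertex $u$, we have
\[
\F(S'R_v)=\q^{c_i}\F(R_uS),
\]
where $c_i$ depends only on $i$. Indeed, $c_i=0$ for a crossing outside the support of the $R_u$. For a crossing inside it, the two surfaces differ by an isotopy over the disc that does not depend on the other crossings, and \ref{Q2} applies. Comparing entries gives
\[
w_{D'}(x\to y)-w_D(x\to y)=f(y)-f(x)+c_i .
\]
Adding $\sum_ic_iu_i$ to the value of $f$ on each generator over $u$ absorbs the last term.
\end{proof}

\section{From Weights to Stable Homotopy Types}

\subsection{The Non-Equivariant Realization}
Let $B=[0,1]^k$ and $S^k=B/\partial B$. A \emph{$k$-dimensional refinement} of a Burnside functor $F$ assigns a sub-box $B_a(\tau)\subset B$ to each chain $u_0>\dots>u_m$, each parameter $\tau\in[0,1]^{m-1}$, and each arrow $a\in F(u_0,u_m)$. The boxes depend continuously on $\tau$ and satisfy three conditions.
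\begin{itemize}
\item Arrows with the same source have disjoint boxes.
\item When $\tau_i=1$, the boxes are those of the chain with $u_i$ omitted.
\item When $\tau_i=0$, the box of a composite $a'\circ a$ through $u_i$ is the preimage of $B_{a'}$ under the rescaling $B_a\to B$. Here $B_a$ and $B_{a'}$ belong to the two halves of the chain.
\end{itemize}
Mapping each box $B_a$ in the sphere $s(a)$ onto the sphere $t(a)$ by rescaling, and all other points to the basepoint, makes $u\mapsto F(u)_+\wedge S^k$ a homotopy coherent cube of spaces. Let $\LR F$ be its total cofiber. Explicitly, adjoin to $\cube^n$ an object that receives a morphism from every vertex except $0$, send it to a point, and take Vogt's homotopy colimit \cite{Vogt}.

\begin{theorem}[{\cite[Sections 5 and 6]{LLS}}]\label{thm:boxes}
Let $F$ be a Burnside functor on $\cube^n$, and let $k\geq n+2$.
\begin{enumerate}
\item Refinements of dimension $k$ exist. Any two are the ends of a refinement of the identity transformation of $F$, that is, of the pullback of $F$ to $\cube\times\cube^n$. Multiplying all boxes by $[0,1]$ suspends $\LR F$.
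\item The space $\LR F$ is a based CW complex with one cell of dimension $k+|u|$ for each $x\in F(u)$. This cell is the image of $P_u\times B$, where $B$ is the box of the sphere $x$ and the ball $P_u$ depends only on $u$. The cellular coboundary is $\delta x=\sum\pm\,s(a)$, summed over the edge arrows with $t(a)=x$. The signs depend only on the edges and make every square anticommute.
\end{enumerate}
\end{theorem}

Both the existence and the extension in (1) are proved by induction on the length of chains, using that spaces of disjoint boxes in $B$ are $(k-2)$-connected. The classical annular spectrum is $\X_\A(D)=\Sigma^{-k-n_-}\Sigma^\infty\LR{F_D}$.

\subsection{Cyclic Covers}\label{sec:cover}
Let $w$ be a weight on $F$. Define
\begin{gather*}
F^r(u)=G\times F(u),\qquad F^r(u,v)=G\times F(u,v),\\
s(g,a)=(g,s(a)),\qquad t(g,a)=(g-w(a),t(a)),
\end{gather*}
and let the composite of $(g,a)$ and $(g-w(a),a')$ be $(g,a'\circ a)$. Since $w$ is additive, $F^r$ is a Burnside functor. Given a refinement of $F$, assign to $(g,a)$ the box $B_a$. The three conditions are inherited, so this is a refinement of $F^r$, and we always use one of this form. Translation in the first coordinate preserves all these data, so $G$ acts on $\LR{F^r}$. We let $G$ act on cochains by $(g\phi)(c)=\phi(g^{-1}c)$.

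\begin{proposition}\label{prop:cover}
Let $k\geq n+2$.
\begin{enumerate}
\item The space $\LR{F^r}$ is a finite $G$-CW complex, free away from the basepoint. Its reduced cellular cochain complex is the free $\kk_r$-module on the generators of $F$, with
\[
\delta x=\sum\pm\,\q^{w(a)}s(a),
\]
summed over the edge arrows with $t(a)=x$.
\item The equivariant stable homotopy type of $\Sigma^{-k}\Sigma^\infty\LR{F^r}$ depends only on $F$ and the cohomology class of $w$.
\item Let $A$ be a set of generators such that no arrow leaves $A$, or no arrow enters $A$. If the resulting quotient complex or subcomplex of the complex in \textup{(1)} is acyclic, then deleting $A$ and all arrows incident to it does not change the $G$-homotopy type of $\LR{F^r}$.
\item If all generators lie over a face of the cube with lowest vertex $u_0$, then $\LR{F^r}$ is $G$-homotopy equivalent to the $|u_0|$-fold suspension of the space built from that face.
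\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Theorem~\ref{thm:boxes}(2) to $F^r$. The group permutes the cells $(g,x)$ freely, and we identify the dual of $(g,x)$ with $\q^gx$.

For the remaining parts we use the equivariant Whitehead theorem in the following form. If two based $G$-CW complexes are free away from their basepoints and are joined by a zigzag of $G$-maps that are ordinary weak equivalences, then they are $G$-homotopy equivalent.

For (2), join two refinements of $F$ as in Theorem~\ref{thm:boxes}(1) and lift the result, giving the identity arrows weight $0$. This is an equivariant map of homotopy coherent cubes. At each vertex it has a single box in each sphere, so it is a weak equivalence there, and hence on total cofibers. Increasing $k$ suspends $\LR{F^r}$. If $w'=w+f\circ s-f\circ t$, then the maps $(g,x)\mapsto(g+f(x),x)$ and $(g,a)\mapsto(g+f(s(a)),a)$ identify the two covers equivariantly, together with their boxes.

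For (3), an arrow with both ends outside $A$ cannot factor through $A$, so the remaining data form a weighted Burnside functor with a refinement. Its space is the quotient of $\LR{F^r}$ by the cells of $G\times A$, or the subcomplex formed by the other cells. The projection or inclusion is equivariant and is an isomorphism on cohomology. These finite complexes are simply connected because $k\geq2$, so it is a weak equivalence.

For (4), the total cofiber is naturally weakly equivalent to the iterated mapping cone of the functorial rectification of the cube \cite{Vogt}. Take the cones in the directions transverse to the face first. The cone of $*\to Y$ is $Y$ and the cone of $Y\to *$ is $\Sigma Y$, so each coordinate $1$ of $u_0$ contributes one suspension. By naturality, all the maps involved commute with $G$.
\end{proof}

\subsection{The Spectrum and Its Invariance}

\begin{definition}
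For a diagram $D$, form $F_D^r$ using the weight $w_D$, and set
\[
\X^r_{\A_\q}(D)=\Sigma^{-k-n_-}\Sigma^\infty\LR{F_D^r}.
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:cover}(1) together with the definition of $w_D$, since any two sign assignments on the cube give isomorphic complexes. Reordering the crossings only permutes the coordinates of the cube. By Propositions~\ref{prop:isotopy} and~\ref{prop:cover}(2), the spectrum is independent of the boxes and bases, and is unchanged by isotopy of $D$. It remains to treat Reidemeister moves in a disc $\Delta$ disjoint from the seam.

We write unoriented local diagrams as braids. The $0$- and $1$-resolutions of $\sigma_i$ are the identity and the cup-cap tangle $e_i$; for $\sigma_i^{-1}$ they are interchanged. It suffices to remove the two kinds of kink and to treat the moves
\[
\sigma_1\sigma_1^{-1}\rightsquigarrow1,\qquad \sigma_1\sigma_2\sigma_1\sigma_2^{-1}\rightsquigarrow\sigma_2\sigma_1 .
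\]
Indeed, these two moves imply the braid relation, and every third Reidemeister move is a relation in the three-strand braid group. Let $D$ be the diagram before the move and $D'$ the diagram after it.

Each resolution of the crossings in $\Delta$ has at most one closed circle inside $\Delta$. Sort the generators into \emph{blocks} according to this resolution, written as a binary word, and the sign of the circle, written as a superscript. A step between different blocks raises one digit. It preserves the superscript if its saddle does not touch the circle.

Merging a circle of sign $+$ into another strand gives a bijection between two blocks. So does splitting off a circle of sign $-$. The matrix entries along such a bijection are powers of $\q$, so the two blocks together form the cone of an isomorphism, which is acyclic. By Proposition~\ref{prop:cover}(3), we may delete them whenever they span a subcomplex or a quotient complex of what remains. We delete the following pairs, reading down the second column and then down the third.
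\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
\text{diagram in }\Delta&\text{subcomplexes}&\text{quotient complexes}&\text{remainder}\\ \hline
\text{positive kink}&0^+\to1&&0^-\\ \hline
\text{negative kink}&&0\to1^-&1^+\\ \hline
\sigma_1\sigma_1^{-1}&10^+\to11&00\to10^-&01\\ \hline
\sigma_1\sigma_2\sigma_1\sigma_2^{-1}&1011^+\to1111&0000\to0100^-&0{*}{*}1\\
&1010^+\to1110&1000\to1100^-&\\
&1100^+\to1101&0010\to1010^-&\\
&1001\to1011^-&0100^+\to0110&
\end{array}
\]
The first three rows are immediate. In the last row, the resolution $u$ is $e_1^{u_1}e_2^{u_2}e_1^{u_3}e_2^{1-u_4}$. It contains a circle exactly for $u=0100,\,1100,\,1010,\,1011$, and the saddles $0100\to1100$ and $1010\to1011$ do not touch that circle. Each listed pair is a merge or a split of the kind just described. The steps leaving the four subcomplex pairs can end only in
\[
\varnothing,\qquad\{1011^+,1111\},\qquad\{1110,1111\},\qquad\{1101,1011^+,1111\},
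\]
respectively. The steps entering the four quotient pairs can start only in
\[
\varnothing,\qquad\{0000,0100^-\},\qquad\{0000,1000\},\qquad\{0000,0100^-,0010\}.
\]
In every case these blocks have already been deleted.

In each row, the remainder lies over a face whose resolutions are those of $D'$, with an extra circle of fixed sign in the case of a kink. It has the same generators, steps and matchings as $F_{D'}$, and so is isomorphic to $F_{D'}$. By Proposition~\ref{prop:isotopy}, its weight is cohomologous to $w_{D'}$. The lowest vertex $u_0$ of the face has $|u_0|=0,1,1,1$ in the four rows. This equals $n_-(D)-n_-(D')$: in the last two rows the two crossings that disappear have opposite signs for every orientation, and the signs of the others are at most permuted. Parts (2) and (4) of Proposition~\ref{prop:cover} now give $\X^r_{\A_\q}(D)\simeq\X^r_{\A_\q}(D')$ equivariantly.
\end{proof}

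Annular steps preserve the annular degree. They also preserve the quantum degree, which is $|u|+n_+-2n_-$ plus the sum of the signs of the trivial circles, where $n_+$ counts positive crossings. So $\X^r_{\A_\q}(D)$ is a wedge of summands indexed by these two degrees. The identifications in the proof preserve both degrees, so each summand is a link invariant.

\section{Passing to Orbits}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Dividing the cube of spaces $(G\times F_D(u))_+\wedge S^k$ by $G$ returns the chosen refinement of $F_D$, box for box. Orbits commute with homotopy colimits, so $\LR{F_D^r}/G=\LR{F_D}$. Now desuspend $k+n_-$ times.
\end{proof}

Since the action is free away from the basepoint, $\LR{F_D^r}\to\LR{F_D}$ is an $r$-fold cyclic cover of the complement of that point.

\begin{remark}
The spectrum constructed here is the one of \cite{AKW}. The functor $F_D^r$ has the same generators and edge correspondences as their quantum annular Burnside functor. The bijections on squares also agree, since theirs are either forced or given by the left pair. Our lifted boxes are an equivariant spatial refinement in their sense.
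\end{remark}

\end{document}
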